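\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfi}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[SDEs with Singular Drift and Fractional L\'evy Noise]{On Weak Uniqueness for SDEs with Singular Drift and Fractional L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge1$, $1<\alpha<2$ and $0<H<1$. We consider the equation
\[
X_t=x+\int_0^tb(r,X_r)dr+\int_0^t(t-r)^{H-1/\alpha}dL_r,
\]
where $L$ is a L\'evy process in $\Rd$ whose characteristic exponent has real part comparable to $|\xi|^\alpha$ at infinity, for instance any non-degenerate $\alpha$-stable process. We prove weak existence and uniqueness in law for all $b\in L^\infty+L^q([0,T];L^p(\Rd))$ with $1/q+Hd/p<1-H$. No a priori estimate is imposed on the solutions. For $d=1$ the solution is strong and pathwise unique. We also allow drifts in Morrey spaces and a fractional kernel in the drift term. In each case, counterexamples show that the condition on $p$ and $q$ is optimal up to equality.
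\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stochastic equation
\begin{equation}\label{sde}
X_t=x+\int_0^tb(r,X_r)dr+\int_0^t(t-r)^{H-1/\alpha}dL_r,\quad 0\le t\le T,
\end{equation}
where $b:[0,T]\times\Rd\to\Rd$ is a Borel function, $H\in(0,1)$, and $L$ is a pure jump L\'evy process of order $\alpha\in(1,2)$. The last term is a fractional L\'evy process. If $L$ is strictly $\alpha$-stable, it is the linear fractional stable motion of Riemann--Liouville type, an $H$-self-similar process with heavy tails. For $H<1/\alpha$ its paths are unbounded on every interval, see \cite{ST}. The only thing we ask of the drift along a solution is that
\begin{equation}\label{int}
\int_0^T|b(r,X_r)|dr<\infty\quad\mbox{a.s.}
\end{equation}

For $b\in L^q([0,T];L^p(\Rd))$, scaling shows that the noise dominates the drift at small scales when
\begin{equation}\label{lps}
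\frac1q+\frac{Hd}{p}<1-H .
\end{equation}
For Brownian motion, this is the condition under which Krylov and R\"ockner \cite{KR} proved strong well-posedness. If $H=1/\alpha$ and $L$ is stable, it reads $d/p+\alpha/q<\alpha-1$. In that case weak existence was shown by Zhang \cite{Zhang} for symmetric $L$, and weak existence and uniqueness by Jin \cite{Jin} for every non-degenerate $L$ in dimension $d\ge2$. See \cite{CW,KS} for drifts of Kato class. These uniqueness proofs use the generator or the resolvent of the noise.

Among noises with memory, fractional Brownian motion has received most attention, see, e.g., \cite{CG,GG}. Butkovsky and Gallay \cite{BG} proved weak existence in a range containing (\ref{lps}), both for fractional Brownian motion and for L\'evy noise. For $H<1/2$, Butkovsky, L\^e and Matsuda \cite{BLM} obtained strong well-posedness under (\ref{lps}) and two further conditions needed for Girsanov's theorem. Weak uniqueness for distributional drifts was proved by Butkovsky and Mytnik \cite{BM} and Lagelouze \cite{Lag}. See also Hamaguchi \cite{Ham} for Volterra equations with Brownian noise. The last three works combine a coupling with Girsanov's theorem.

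Little is known when the noise has both jumps and memory. It is then not a Markov process, and Girsanov's theorem is not available either, because adding a drift to a pure jump L\'evy process produces a singular law. The lack of general results for non-Lipschitz drifts was pointed out by Di Nunno, Mishura and Ralchenko \cite{DMR}. The closest result we know is that of Harang and Ling \cite{HL}. For rotationally symmetric stable $L$ and $Hd<1$, they solve (\ref{sde}) path by path when $b$ is time-independent and has $L^2$-Sobolev regularity greater than $2+d/2-1/(2H)$. For small $H$ this includes distributions. However, it covers $b\in L^2(\Rd)$ only if $H<1/(d+4)$, while (\ref{lps}) allows $H<2/(d+2)$, and it covers no discontinuous drift once $H\ge1/4$. To our knowledge, weak uniqueness for (\ref{sde}) in the range (\ref{lps}) has been open even for bounded measurable $b$.

We settle this question, and we do so for the more general Volterra equation
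\begin{equation}\label{sve}
X_t=w_t+\int_0^tk_\mu(t-r)b(r,X_r)dr+\int_0^tk_{H-1/\alpha}(t-r)dL_r .
\end{equation}
Here $H>0$, $\mu>-1$, $k_c(t):=t^c\,\bfi_{\{t>0\}}/\Gamma(1+c)$, and the initial curve $w$ is an $\CF_0$-measurable random element of $L^1([0,T];\Rd)$. Up to a constant factor in $L$, equation (\ref{sde}) is the case $\mu=0$, $w\equiv x$. For $\lambda\in[0,d]$ we use the Morrey norm
\[
\|g\|_\lambda:=\sup_{y\in\Rd,\ 0<r\le1}r^{\lambda-d}\int_{\{|x-y|\le r\}}|g(x)|dx .
\]

\begin{theorem}\label{main}
Let $d\ge1$, $1<\alpha<2$, $H>0$ and $\mu>-1$, and let $L$ satisfy Assumption \ref{ass} below. Suppose that $t\mapsto\|b(t,\cdot)\|_\lambda$ belongs to $L^q([0,T])$, where $\lambda\in[0,d]$, $q\in[1,\infty]$ and
\begin{equation}\label{cond}
\frac1q+H\lambda<1-(H-\mu)_+ .
\end{equation}
Then, for every law of $w$, equation (\ref{sve}) has a weak solution, and the law of $(w,X,L)$ is unique. In particular, this holds for $b\in L^\infty([0,T]\times\Rd)+L^q([0,T];L^p(\Rd))$ if $p\in[1,\infty]$ and (\ref{cond}) is satisfied with $\lambda=d/p$.
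\end{theorem}

\begin{corollary}\label{strong}
If in addition $d=1$ and $\mu=0$, then pathwise uniqueness holds and (\ref{sve}) has a strong solution.
\end{corollary}

\begin{theorem}\label{sharp}
Let $d,\alpha,H,\mu$ and $L$ be as in Theorem \ref{main}, and let $w=0$. If $p,q\in[1,\infty]$ and $1/q+Hd/p>1-(H-\mu)_+$, then there is $b\in L^q([0,T];L^p(\Rd))$ for which (\ref{sve}) has

(i) two solutions with different laws, if $\mu<H$;

(ii) no weak solution, if $\mu\ge H$.
\end{theorem}

For $\mu=0$ and $\lambda=d/p$, condition (\ref{cond}) is (\ref{lps}). Thus (\ref{sde}) is weakly well posed for every bounded measurable drift and every $H\in(0,1)$. The Mandelbrot--van Ness form of linear fractional stable motion is also covered, since its integral over $(-\infty,0]$ can be put into $w$. The choice $\mu=H-1/\alpha$ gives Caputo equations with L\'evy noise if $\mu<0$, and the equation $\ddot X=b(t,X)+\dot L$ if $\mu=1$. We make no claim about equality in (\ref{cond}) or about $\alpha\le1$.

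Let us describe the proof. For a smooth drift, let $U(w)$ be the expectation of a bounded functional of the solution with initial curve $w$. Let $\Lambda$ bound the derivatives of $U$ in the directions $k_\mu(\cdot-s)$, in which the drift acts. A first order perturbation formula reduces uniqueness to a bound on $\Lambda$ that does not involve the smoothness of the drift. To get it, we switch the drift off on a short window $[u,u+2\sigma]$. This changes $U$ by at most $\Lambda$ times the drift removed. We then look at the noise on a much shorter interval $[u,u+\tau]$. Outside the window, it acts through finitely many moments of $L$, up to a remainder that is again controlled by $\Lambda$. These moments have a smooth joint density, so $U$ is close to a function that is smooth in the direction $k_{H-1/\alpha}(\cdot-u)$. Writing $k_\mu(\cdot-s)$ as a superposition of these directions, we arrive at $\Lambda\le C+\Lambda/2$.

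Several ingredients have predecessors. The perturbation formula takes the place of the resolvent identity of \cite{BC,Jin}, where stopping is likewise used to remove a priori integrability assumptions. As in \cite{Jin}, only smoothness and scaling of densities are needed, and no two-sided bounds. Freezing an equation on a short interval and comparing with a smooth law is the method of \cite{FP,DR,DF} for proving the existence of densities. Here it is applied to $U$, and the error is measured by the quantity being estimated. Derivatives along a Volterra kernel appear in the functional It\^o formula of Viens and Zhang \cite{VZ}.

Section 2 fixes the assumptions and notation. Section 3 contains estimates for the noise, for the marginals of solutions and for the kernels. The bound on $\Lambda$ is proved in Section 4. Theorem \ref{main} and Corollary \ref{strong} are proved in Section 5, and Theorem \ref{sharp} in Section 6.

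\section{Preliminaries}

We fix $T>0$, $d\ge1$, $\alpha\in(1,2)$, $H>0$ and $\mu>-1$, and put
\[
\kappa:=H-1/\alpha>-1,\qquad \nu:=\kappa-\mu,\qquad \CE:=L^1([0,T];\Rd).
\]
The supremum norm is denoted by $\|\cdot\|$. Functions of time vanish on $(-\infty,0)$, and $k_c^u:=k_c(\cdot-u)$. Recall that
\begin{equation}\label{semigroup}
k_c*k_{c'}=k_{c+c'+1},\quad c,c'>-1 .
\end{equation}
We identify measurable processes with integrable paths, up to $dt\otimes\bfP$-null sets, with $\CE$-valued random variables. If $\int_0^tX_rdr$ is adapted, then $\lim_nn\int_{t-1/n}^tX_rdr$ provides a progressively measurable version of $X$.

Let $L=(L_t)_{t\ge0}$ be a L\'evy process in $\Rd$ with $\bfE[e^{i\xi\cdot L_t}]=e^{-t\psi(\xi)}$ and L\'evy measure $\Pi$. The following condition, which is also the one used in \cite{BG}, is always in force.

\begin{assumption}\label{ass}
There are $c_1,c_2,R>0$ such that $c_1|\xi|^\alpha\le\re\psi(\xi)\le c_2|\xi|^\alpha$ for $|\xi|\ge R$.
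\end{assumption}

It holds for every $\alpha$-stable process whose spectral measure is not carried by a hyperplane, and for the tempered and truncated versions of such a process. Neither symmetry nor moments are required.

By the upper bound, $L$ has no Gaussian part. Averaging $\re\psi$ over $\{|\xi|\le1/r\}$ gives
\begin{equation}\label{levy}
\int\big(1\wedge|z/r|^2\big)\Pi(dz)\le C(1+r^{-\alpha}),\quad r>0.
\end{equation}
Hence $\int_{\{|z|\le1\}}|z|^{\alpha'}\Pi(dz)<\infty$ for $\alpha'>\alpha$. Write
\begin{equation}\label{ito}
L_t=c_0t+L^\circ_t+N_t,
\end{equation}
where $L^\circ$ is the compensated sum of the jumps of size at most one and $N$ is compound Poisson. Doob's inequality and the Burkholder--Davis--Gundy inequality give, for $t\le1$, deterministic $f$ and $\alpha<\alpha'\le2$,
\begin{equation}\label{bdg}
\bfP\Big(\sup_{r\le t}|L_r|>1\Big)\le Ct,\qquad \bfE\Big|\int f\,dL^\circ\Big|^{\alpha'}\le C_{\alpha'}\int|f(r)|^{\alpha'}dr .
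\end{equation}
Taking $\alpha'$ with $\kappa\alpha'>-1$, we see that
\[
Z^s_t:=\bfi_{\{t>s\}}\int_s^tk_\kappa(t-r)dL_r,\qquad Z:=Z^0,
\]
is well defined for each $t$, and that $Z^s$ is a random element of $\CE$. By the stochastic Fubini theorem,
\begin{equation}\label{fub}
\int_0^tZ_rdr=(k_\kappa*L)(t).
\end{equation}
In view of (\ref{semigroup}), $Z$ and $L|_{[0,T]}$ are therefore a.s.\ Borel functions of each other. If $L$ is an $(\CF_t)$-L\'evy process and $s\le r$, then the whole path $Z^s-Z^r$ is $\CF_r$-measurable, while $Z^r$ is independent of $\CF_r$. Moreover, $Z^r_t$ has the law of $Z_{t-r}$.

A \emph{weak solution} of (\ref{sve}) consists of a filtered probability space satisfying the usual conditions, an $(\CF_t)$-L\'evy process $L$ with exponent $\psi$, an $\CF_0$-measurable $w$ with the prescribed law on $\CE$, and a progressively measurable process $X$, such that (\ref{int}) holds and
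\[
X=w+k_\mu*b(\cdot,X)+Z\quad\mbox{in }\CE,\ \mbox{a.s.}
\]
The law of $X$ is its law on $\CE$. For (\ref{sde}) with $H\ge1/\alpha$, the right-hand side is a c\`adl\`ag version of $X$, and these notions are the usual ones. A solution is \emph{strong} if it is adapted to the augmented filtration generated by $w$ and $L$.

\section{Some Auxiliary Estimates}

In Sections 3--5 we assume (\ref{cond}), and we fix $a\in L^q([0,T])$ with
\begin{equation}\label{major}
\|b(t,\cdot)\|_\lambda\le a(t).
\end{equation}
We put $a=0$ on $(T,\infty)$ and
\[
\gamma:=1-1/q-H\lambda,\qquad \chi:=H\lambda+(H-\mu)_+ .
\]
Then (\ref{cond}) says that $\chi<1-1/q$, or equivalently that $\gamma>(\nu+1/\alpha)_+$. In particular $\nu<1$. Constants $C$ may depend on $d,T,\psi,H,\mu,\lambda,q$ and $\|a\|_{L^q}$, but not otherwise on $b$.

We begin with a smoothing property of $L$. The separation of small jumps in its proof is standard, see \cite{Priola,SSW}.

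\begin{lemma}\label{smooth}
Let $f_0,\dots,f_{n-1}$ be linearly independent real elements of $L^\infty([0,1])$. For $0<t\le T\vee1$, the law of the vector
\[
\Big(t^{-1/\alpha}\int_0^tf_j(r/t)dL_r\Big)_{0\le j<n}\in\mathbb{R}^{nd}
\]
has the form $\varphi_t*\pi_t$, where $\pi_t$ is a probability measure and the probability densities $\varphi_t$ form a bounded subset of the Schwartz space.
\end{lemma}

\begin{proof}
The process $(t^{-1/\alpha}L_{tr})_{r\ge0}$ has exponent $\psi_t(\xi)=t\psi(t^{-1/\alpha}\xi)$, and $\re\psi_t(\xi)\ge c_1|\xi|^\alpha-C$. By (\ref{levy}), its L\'evy measure $\Pi_t$ satisfies $\int(1\wedge|z|^2)\Pi_t(dz)\le C$. Its compensated small jumps have the exponent
\[
\psi^\circ_t(\xi)=\int_{\{|z|\le1\}}\big(1-e^{i\xi\cdot z}+i\xi\cdot z\big)\Pi_t(dz).
\]
Thus $\re\psi_t^\circ(\xi)\ge c_1|\xi|^\alpha-C$ and $|\nabla^m\psi^\circ_t(\xi)|\le C_m(1+|\xi|)$ for $m\ge1$. The contribution of these jumps to our vector is independent of the rest and has characteristic function
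\[
\exp\Big(-\int_0^1\psi^\circ_t\Big(\sum_jf_j(r)\xi_j\Big)dr\Big).
\]
By linear independence and homogeneity, $\int_0^1|\sum_jf_j(r)\xi_j|^\alpha dr\ge c\sum_j|\xi_j|^\alpha$ with $c>0$. These characteristic functions are therefore bounded in the Schwartz space, and so are their Fourier transforms.
\end{proof}

Let $P_tg(y):=\bfE[g(y+Z_t)]$. These operators need not form a semigroup.

\begin{corollary}\label{heat}
For $0<t\le T$,
\[
\|P_tg\|\le Ct^{-H\lambda}\|g\|_\lambda,\qquad \|\nabla P_tg\|\le Ct^{-H-H\lambda}\|g\|_\lambda .
\]
If $\sup_n\|g_n\|_\lambda<\infty$ and $g_n\to0$ in $L^1_{loc}(\Rd)$, then $P_tg_n\to0$ locally uniformly.
\end{corollary}

\begin{proof}
Apply Lemma \ref{smooth} to the single function $k_\kappa(1-\cdot)\bfi_{[0,1/2]}$. Since the integral over $(t/2,t]$ is independent of the one over $[0,t/2]$, the law of $t^{-H}Z_t$ is also of the form $\varphi_t*\pi_t$. Covering $\Rd$ by unit balls, we get
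\[
\int(1+|x|)^{-d-1}|g(y+t^Hx)|dx\le Ct^{-H\lambda}\|g\|_\lambda,\quad y\in\Rd .
\]
As $|\varphi_t(x)|+|\nabla\varphi_t(x)|\le C(1+|x|)^{-d-1}$, both bounds follow. For $g=g_n$ the displayed integral tends to zero locally uniformly in $y$, which gives the last assertion.
\end{proof}

We call $(s,W,\beta)$ \emph{admissible} if $s\ge0$, $W$ is an $\CF_s$-measurable random element of $\CE$, and $\beta$ is a progressively measurable process that vanishes on $[0,s]$ and satisfies $\bfE\int_0^T|\beta_r|dr<\infty$.

\begin{lemma}\label{duhamel}
Let $(s,W,\beta)$ be admissible and $X=W+Z^s+k_\mu*\beta$. For a.e.\ $t\in(s,T]$, all $u\in[s,t)$ and all Borel $g\ge0$ with $\|g\|_\lambda<\infty$,
\begin{equation}\label{duh}
\bfE[g(X_t)]\le\bfE[P_{t-u}g(Y_u)]+C\|g\|_\lambda\int_u^t(t-r)^{-\chi}\bfE|\beta_r|dr,
\end{equation}
where $Y_u:=W_t+Z^s_t-Z^u_t+\int_s^uk_\mu(t-r)\beta_rdr$.
\end{lemma}

\begin{proof}
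Since $\chi<1$, for a.e.\ $t$ we have $\int_s^t(t-r)^{-\chi}\bfE|\beta_r|dr<\infty$ and $X_t=Y_t$ a.s. Fix such a $t$. For $g\in C_b^1(\Rd)$, apply the chain rule to
\[
r\mapsto g\Big(W_t+Z^s_t+\int_s^rk_\mu(t-v)\beta_vdv\Big)=g(Y_r+Z^r_t).
\]
As $Y_r$ and $\beta_r$ are $\CF_r$-measurable and $Z^r_t$ is independent of $\CF_r$, we obtain
\[
\bfE[g(X_t)]=\bfE[P_{t-u}g(Y_u)]+\int_u^tk_\mu(t-r)\bfE[\beta_r\cdot\nabla P_{t-r}g(Y_r)]dr .
\]
By Corollary \ref{heat} with $\lambda=0$, each side is the integral of $g$ against a finite signed measure. Hence the identity holds for all bounded Borel $g$. We apply it to $g\wedge n$, use Corollary \ref{heat} and let $n\to\infty$.
\end{proof}

By H\"older's inequality, for $0\le\epsilon<1-1/q-\chi$,
\begin{equation}\label{beta}
\int_s^t(t-r)^{-\chi-\epsilon}a(r)(r-s)^{-H\lambda}dr\le C_\epsilon(t-s)^{-H\lambda},\quad 0\le s<t\le T.
\end{equation}
The next estimate, of Krylov type, applies to every solution.

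\begin{proposition}\label{krylov}
Let $X=W+Z^s+k_\mu*\beta$, where $(s,W,\beta)$ is admissible except that we only assume $\int_0^T|\beta_r|dr<\infty$ a.s. Suppose that $|\beta_t|\le|b(t,X_t)|$ almost everywhere. Then, for a.e.\ $t\in(s,T]$ and all Borel $g$,
\[
\bfE|g(X_t)|\le C\|g\|_\lambda(t-s)^{-H\lambda}.
\]
In particular, $\bfE|b(t,X_t)|\le Ca(t)(t-s)^{-H\lambda}$.
\end{proposition}

\begin{proof}
Let $m(t):=\bfE|\beta_t|$. By (\ref{duh}) with $u=s$, Corollary \ref{heat} and (\ref{beta}), it suffices to show that
\begin{equation}\label{mbound}
m(t)\le Ca(t)(t-s)^{-H\lambda}\quad\mbox{for a.e. }t>s .
\end{equation}
Assume first that $m$ is integrable. Then (\ref{duh}) with $g=|b(t,\cdot)|$ yields $m\le C\bar m+\mathcal{A}m$, where, for $\omega>0$,
\[
\bar m(t):=a(t)(t-s)^{-H\lambda}e^{\omega t},\qquad \mathcal{A}m(t):=Ca(t)\int_s^t(t-r)^{-\chi}m(r)dr .
\]
Fix $\epsilon\in(0,1-1/q-\chi)$ and note that $e^{-\omega(t-r)}\le\omega^{-\epsilon}(t-r)^{-\epsilon}$. By (\ref{beta}), $\mathcal{A}\bar m\le C\omega^{-\epsilon}\bar m$. By H\"older's inequality, the norm of $\mathcal{A}$ on $L^1(e^{-\omega t}dt)$ is at most
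\[
C\omega^{-\epsilon}\sup_r\int_r^Ta(t)(t-r)^{-\chi-\epsilon}dt\le C\omega^{-\epsilon}.
\]
Choose $\omega$ so that both factors are at most $1/2$. Iteration gives $m\le2C\bar m+\mathcal{A}^jm$, and $\mathcal{A}^jm\to0$ in $L^1$. This is (\ref{mbound}).

In general, let $\tau_n$ be the first time at which $\int_0^t|\beta_r|dr$ reaches $n$, and put $\beta^n:=\beta\bfi_{[0,\tau_n)}$. The process $X^n:=W+Z^s+k_\mu*\beta^n$ agrees with $X$ before $\tau_n$, so $|\beta^n_t|\le|b(t,X^n_t)|$. Thus (\ref{mbound}) holds for $\beta^n$ with a constant independent of $n$, and monotone convergence finishes the proof.
\end{proof}

\begin{lemma}\label{uniform}
Let $X^n=w+Z+k_\mu*\beta^n$, where $(0,w,\beta^n)$ is admissible and $\bfE|\beta^n_t|\le Ca(t)t^{-H\lambda}$ for a.e.\ $t$. Let $g_n\ge0$ be Borel functions such that $\|g_n(t,\cdot)\|_\lambda\le\tilde a(t)$ for some $\tilde a\in L^q([0,T])$, and $g_n(t,\cdot)\to0$ in $L^1_{loc}(\Rd)$ for a.e.\ $t$. Then
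\[
\lim_{n\to\infty}\bfE\int_0^Tg_n(t,X^n_t)dt=0 .
\]
\end{lemma}

\begin{proof}
Fix $t$ outside a null set, and apply (\ref{duh}) to $X^n$ and $g_n(t,\cdot)$. For fixed $u<t$, the corresponding variables $Y_u$ form a tight sequence. By Corollary \ref{heat}, the first term in (\ref{duh}) then tends to zero as $n\to\infty$. By (\ref{beta}), the second tends to zero as $u\uparrow t$, uniformly in $n$. So $\bfE[g_n(t,X^n_t)]\to0$. The choice $u=0$ gives the integrable majorant $C\tilde a(t)t^{-H\lambda}$.
\end{proof}

Away from the origin, the derivatives of the noise kernel can be produced by an integrable drift.

\begin{lemma}\label{kernel}
For each integer $n\ge1$ and each $\sigma>0$, there is $h_{n,\sigma}\in L^1(0,\infty)$, vanishing on $(0,\sigma/2]$, such that
\[
k_\mu*h_{n,\sigma}=k_\kappa^{(n)}\ \mbox{ on }[\sigma,\infty),\qquad \|h_{n,\sigma}\|_{L^1}\le C_n\sigma^{\nu-n}.
\]
\end{lemma}

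\begin{proof}
It is enough to treat $\sigma=1$ and to put $h_{n,\sigma}(t):=\sigma^{\nu-n-1}h_{n,1}(t/\sigma)$. Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,1/2]$ and $\eta=1$ on $[1,\infty)$. The function $\varphi(t):=k_\kappa^{(n)}(t)(\eta(t)-\eta(t/2))$ is smooth and supported in $[1/2,2]$, and
\[
\sum_{i\ge0}2^{i(\kappa-n)}\varphi(2^{-i}t)=\eta(t)k_\kappa^{(n)}(t).
\]
Take an integer $m>\mu+1$ and put $h:=k_{m-2-\mu}*\varphi^{(m)}$. By (\ref{semigroup}), $k_\mu*h=\varphi$. The function $h$ is continuous and vanishes on $(0,1/2]$. Integrating by parts $m$ times gives $h(t)=O(t^{-2-\mu})$ at infinity, so $h\in L^1$. Now
\[
h_{n,1}(t):=\sum_{i\ge0}2^{i(\nu-n-1)}h(2^{-i}t)
\]
converges in $L^1$, because $\nu<1\le n$, and it satisfies $k_\mu*h_{n,1}=\eta k_\kappa^{(n)}$.
\end{proof}

\section{A Uniform Gradient Estimate: Smooth Case}

In this section we keep (\ref{major}) and make the following extra assumption.

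\begin{assumption}\label{reg}
The Borel functions $b:[0,T]\times\Rd\to\Rd$ and $V:[0,T]\times\Rd\to[0,\infty)$ are bounded and continuously differentiable in $x$, with bounded gradients.
\end{assumption}

Constants may now also depend on $\|V\|$. They do not depend on $\|b\|$, $\|\nabla b\|$ or $\|\nabla V\|$.

Let $I\subset[0,T]$ be a Borel set and $w\in\CE$. The equation
\begin{equation}\label{det}
y=w+k_\mu*\big(\bfi_I\,b(\cdot,y)\big)
\end{equation}
has a unique solution $y\in\CE$, by contraction in $L^1(e^{-\omega t}dt)$ with $\omega$ large. The map $w\mapsto y$ is non-anticipating and Lipschitz, uniformly in $I$. By dominated convergence and the same contraction estimate, it has a derivative $z$ in each direction $v\in\CE$, given by the linear equation $z=v+k_\mu*(\bfi_I\nabla b(\cdot,y)z)$. Define
\[
F^I(w):=\exp\Big(-\int_IV(t,y_t)dt\Big),\qquad U^I_s(w):=\bfE[F^I(w+Z^s)] .
\]
Both functions take values in $[0,1]$, and both are Lipschitz and G\^ateaux differentiable on $\CE$. We will use repeatedly that
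\begin{equation}\label{blind}
F^I(w)\ \mbox{depends only on the restriction of $w$ to $I$.}
\end{equation}
Indeed, if $w'=w$ on $I$, then $y+w'-w$ solves (\ref{det}) for $w'$ and equals $y$ on $I$.

For a real function $k\in L^1([0,T])$, let $\partial_kF^I(w)\in\Rd$ be the gradient of $x\mapsto F^I(w+kx)$ at $x=0$, and similarly for $U^I_s$. These are bounded linear functions of $k$, and $\partial_kU^I_s(w)=\bfE[\partial_kF^I(w+Z^s)]$. Put
\[
\Lambda:=\sup\big\{|\partial_{k_\mu^s}U^I_s(w)|:\ I\subset[0,T]\mbox{ Borel},\ s\ge0,\ w\in\CE\big\}.
\]
The Lipschitz property shows that $\Lambda<\infty$, but the bound it gives depends on $\|\nabla b\|$. Our aim is to remove this dependence. We start with the perturbation formula.

\begin{lemma}\label{pert}
For every $I$ and every admissible $(s,W,\beta)$,
\[
\big|\bfE[F^I(W+Z^s+k_\mu*\beta)]-\bfE[F^I(W+Z^s)]\big|\le\Lambda\,\bfE\int_0^T|\beta_r|dr .
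\]
\end{lemma}

\begin{proof}
We may assume $s<T$. The curve $r\mapsto k_\mu*(\beta\bfi_{[0,r]})=\int_0^rk_\mu^v\beta_vdv$ is absolutely continuous in $\CE$, with derivative $k^r_\mu\beta_r$ for a.e.\ $r$. Since $F^I$ is Lipschitz and G\^ateaux differentiable, the chain rule gives
\[
F^I(W+Z^s+k_\mu*\beta)-F^I(W+Z^s)=\int_s^T\beta_r\cdot\partial_{k^r_\mu}F^I(W^r+Z^r)dr,
\]
where $W^r:=W+Z^s-Z^r+k_\mu*(\beta\bfi_{[0,r]})$. The path $W^r$ is $\CF_r$-measurable and $Z^r$ is independent of $\CF_r$. Hence the integrand has the same expectation as $\beta_r\cdot\partial_{k^r_\mu}U^I_r(W^r)$.
\end{proof}

For the rest of this section we fix $I$, $s\in[0,T)$ and $w\in\CE$. No constant depends on them. For $u\ge s$ and $0<\sigma\le1$, put
\[
I(u,\sigma):=I\setminus[u,u+2\sigma],\qquad \varepsilon_u(\sigma):=\sigma+\int_u^{u+2\sigma}a(r)(r-s)^{-H\lambda}dr .
\]
The next lemma gives the cost of switching off the drift.

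\begin{lemma}\label{off}
For all $w'\in\CE$, we have $|U^I_s(w')-U_s^{I(u,\sigma)}(w')|\le C(\Lambda+1)\varepsilon_u(\sigma)$.
\end{lemma}

\begin{proof}
Let $J:=I(u,\sigma)$, and let $X$ solve (\ref{det}) for the set $J$ and the input $w'+Z^s$. On $[0,s]$ the process $X$ is deterministic. So Proposition \ref{krylov} applies, with the drift accumulated before time $s$ included in $W$. It gives $\bfE|b(r,X_r)|\le Ca(r)(r-s)^{-H\lambda}$ for a.e.\ $r>s$.

The same $X$ solves (\ref{det}) for the set $I$ and the input $w'+Z^s+k_\mu*\beta$, where $\beta:=-\bfi_{I\setminus J}\,b(\cdot,X)$. Therefore
\[
|F^I(w'+Z^s+k_\mu*\beta)-F^J(w'+Z^s)|\le2\sigma\|V\|,
\]
and the claim follows from Lemma \ref{pert}.
\end{proof}

Since $1/\alpha<1$ and $\nu+1/\alpha<\gamma$, we can fix $\theta$ and $\delta$ with
\begin{equation}\label{param}
\theta>1/\alpha,\qquad\delta>0,\qquad\theta+\delta<1,\qquad\nu+\theta+\delta<\gamma .
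\end{equation}
We study $U^I_s$ in the direction of the noise kernel, through the functions
\[
f_u(x):=U^I_s(w+k^u_\kappa x),\quad x\in\Rd,\ u\ge s .
\]

\begin{lemma}\label{approx}
There is an integer $M\ge1$, depending only on $\alpha$ and $\theta$, with the following property. For all $u\ge s$ and $0<\sigma\le1$, there is a smooth function $g:\Rd\to[0,1]$ such that
\[
\|f_u-g\|\le C(\Lambda+1)\varepsilon_u(\sigma),\qquad\|\nabla^Mg\|\le C\sigma^{1-M\theta}.
\]
\end{lemma}

\begin{proof}
Fix $\varrho\in(1,\alpha\theta)$ and integers $M$ and $n\ge2$ such that
\begin{equation}\label{orders}
M(\theta-\varrho/\alpha)\ge1,\qquad(\varrho-1)n+\nu\ge1 .
\end{equation}
Let $\tau:=\sigma^\varrho/2$, $J:=I(u,\sigma)$ and $\hat L_v:=L_{u+v}-L_u$.

``\textit{Step 1}'': We expand the contribution of the noise on $[u,u+\tau]$. For $t\ge u+2\sigma$ and $0\le v\le\tau$, Taylor's formula gives
\[
k_\kappa(t-u-v)=\sum_{j<n}\frac{(-v)^j}{j!}k_\kappa^{(j)}(t-u)+(-1)^n\int_0^\tau\frac{(v-r)_+^{n-1}}{(n-1)!}k_\kappa^{(n)}(t-u-r)dr .
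\]
We integrate this against $d\hat L_v$. The integrands are Lipschitz in $v$, so the integrals are defined pathwise by integration by parts. The result is
\begin{equation}\label{taylor}
Z^u_t-Z^{u+\tau}_t=\sum_{j<n}\zeta_jk_\kappa^{(j)}(t-u)+\int_0^\tau R_rk^{(n)}_\kappa(t-u-r)dr,
\end{equation}
where
\[
\zeta_j:=\int_0^\tau\frac{(-v)^j}{j!}d\hat L_v,\qquad R_r:=(-1)^n\int_r^\tau\frac{(v-r)^{n-1}}{(n-1)!}d\hat L_v .
\]
Note that $|R_r|\le2\tau^{n-1}\sup_{v\le\tau}|\hat L_v|$. Since $t-u-r\ge\sigma$, Lemma \ref{kernel} shows that the last term in (\ref{taylor}) equals $(k_\mu*\beta)(t)$, with
\[
\beta_t:=\int_0^\tau R_rh_{n,\sigma}(t-u-r)dr .
\]
The path $\beta$ is $\CF_{u+\tau}$-measurable, and it vanishes on $[0,u+\tau]$ because $\tau\le\sigma/2$. Let $A:=\{\sup_{v\le\tau}|\hat L_v|\le1\}$. By (\ref{bdg}) and (\ref{orders}),
\begin{equation}\label{rest}
\bfP(A^c)\le C\sigma,\qquad \bfi_A\int_0^T|\beta_t|dt\le C\tau^n\sigma^{\nu-n}\le C\sigma .
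\end{equation}

``\textit{Step 2}'': We define $g$. Let $e_j:=k^{(j)}_\kappa(\cdot-u)\bfi_{[u+2\sigma,T]}$ and
\[
W(x):=w+Z^s-Z^u+e_0x+\sum_{j<n}e_j\zeta_j,\qquad g(x):=\bfE[F^J(W(x)+Z^{u+\tau})].
\]
The paths $w+k^u_\kappa x+Z^s$ and $W(x)+Z^{u+\tau}+k_\mu*\beta$ coincide on $[0,u]$. By (\ref{taylor}) they also coincide on $[u+2\sigma,T]$. Hence, by (\ref{blind}),
\[
U^J_s(w+k^u_\kappa x)=\bfE[F^J(W(x)+Z^{u+\tau}+k_\mu*\beta)].
\]
Replacing $\beta$ by $\bfi_A\beta$ changes the right-hand side by at most $\bfP(A^c)$. The triple $(u+\tau,W(x),\bfi_A\beta)$ is admissible, so Lemma \ref{pert} and (\ref{rest}) give
\[
|U^J_s(w+k^u_\kappa x)-g(x)|\le C(\Lambda+1)\sigma .
\]
Together with Lemma \ref{off}, this is the first estimate.

``\textit{Step 3}'': The vector $(\zeta_j)_{j<n}$ is independent of $(Z^s-Z^u,Z^{u+\tau})$. Thus
\[
g(x)=\bfE[G(\zeta_0+x,\zeta_1,\dots,\zeta_{n-1})]
\]
for a Borel function $G$ with values in $[0,1]$. By Lemma \ref{smooth}, the vector $(\tau^{-j-1/\alpha}\zeta_j)_{j<n}$ has a smooth density, each derivative of which is bounded in $L^1$ uniformly in $\tau$. Differentiating this density in its first variable, we find $\|\nabla^Mg\|\le C\tau^{-M/\alpha}$. By (\ref{orders}), this is at most $C\sigma^{1-M\theta}$.
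\end{proof}

\begin{theorem}\label{gradient}
Under (\ref{cond}), (\ref{major}) and Assumption \ref{reg}, $\Lambda$ is bounded by a constant that depends only on $d,T,\psi,H,\mu,\lambda,q$, $\|a\|_{L^q}$ and $\|V\|$.
\end{theorem}

\begin{proof}
Let $D:=\partial_{k^s_\mu}U^I_s(w)$. We will show that
\begin{equation}\label{goal}
|D|\le\tfrac12\Lambda+C .
\end{equation}
Taking the supremum over $I,s,w$ and using $\Lambda<\infty$ then proves the theorem.

``\textit{Step 1}'': We estimate $K(u):=\nabla f_u(0)=\partial_{k^u_\kappa}U^I_s(w)$. Let $\phi$ be a real Schwartz function on $\Rd$ with $\int e^{i\xi\cdot y}\phi(y)dy=1$ for $\xi$ near zero. For $j\ge0$ put
\[
\sigma_j:=2^{-j/\theta},\qquad K_j(u):=2^j\int f_u(-2^{-j}y)\nabla\phi(y)dy .
\]
Since $f_u$ is Lipschitz and differentiable at zero, $K_j(u)\to K(u)$. Moreover,
\[
K_{j+1}(u)-K_j(u)=2^j\int f_u(-2^{-j}y)\Phi(y)dy,
\]
where $\Phi:=\nabla(2^d\phi(2\,\cdot)-\phi)$ is orthogonal to all polynomials. Take $g$ from Lemma \ref{approx} with $\sigma=\sigma_j$, and subtract its Taylor polynomial of degree $M-1$. This gives
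\[
|K_{j+1}(u)-K_j(u)|\le C2^j\big(\|f_u-g\|+2^{-jM}\|\nabla^Mg\|\big)\le C(\Lambda+1)\sigma_j^{-\theta}\varepsilon_u(\sigma_j).
\]
Since $0\le f_u\le1$, we conclude that
\begin{equation}\label{K}
|K_j(u)|\le C2^j,\qquad|K(u)-K_j(u)|\le C(\Lambda+1)\sum_{i\ge j}\sigma_i^{-\theta}\varepsilon_u(\sigma_i).
\end{equation}
It remains to express $D$ through $K$. The formula depends on the sign of $\nu$.

``\textit{Step 2}'': Let $\nu<0$. By (\ref{semigroup}), $k_\mu=k_{-\nu-1}*k_\kappa$, and so
\[
D=\int_s^Tk_{-\nu-1}(u-s)K(u)du .
\]
For $r>s$, since $0<\theta+\delta<1$,
\[
\int_{s\vee(r-2\sigma)}^r(u-s)^{-\nu-1}du\le C(r-s)^{-\nu}\Big(1\wedge\frac{\sigma}{r-s}\Big)\le C\sigma^{\theta+\delta}(r-s)^{-\nu-\theta-\delta}.
\]
Hence, by Fubini's theorem,
\[
\int_s^T(u-s)^{-\nu-1}\varepsilon_u(\sigma)du\le C\sigma+C\sigma^{\theta+\delta}\int_s^Ta(r)(r-s)^{-H\lambda-\nu-\theta-\delta}dr .
\]
By (\ref{param}), $H\lambda+\nu+\theta+\delta<1-1/q$, so the right-hand side is at most $C\sigma^{\theta+\delta}$. Now (\ref{K}) yields
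\[
|D|\le C2^j+C(\Lambda+1)\sigma_j^\delta,
\]
and (\ref{goal}) follows by taking $j$ large.

``\textit{Step 3}'': Let $\nu\ge0$. Since $r-s\ge r-u$, H\"older's inequality gives $\varepsilon_u(\sigma)\le C\sigma^\gamma$ for all $u\ge s$. By (\ref{param}) and (\ref{K}),
\begin{equation}\label{Ksup}
|K(u)-K_j(u)|\le C(\Lambda+1)\sigma_j^{\nu+\delta},\qquad|K(u)|\le C2^j+C(\Lambda+1)\sigma_j^{\delta}.
\end{equation}
If $\nu=0$, then $D=K(s)$, and (\ref{goal}) follows by taking $j$ large.

``\textit{Step 4}'': Let $0<\nu<1$. Here we need H\"older continuity of $K$ at $s$, with an exponent larger than $\nu$. Let $0<\ell\le\sigma\le1$. The function $k^s_\kappa-k_\kappa^{s+\ell}$ vanishes on $[0,s]$ and equals $\int_0^\ell k'_\kappa(\cdot-s-r)dr$ on $[s+2\sigma,T]$. On both sets it therefore coincides with $k_\mu*h$, where
\[
h:=\int_0^\ell h_{1,\sigma}(\cdot-s-r)dr,\qquad\|h\|_{L^1}\le C\ell\sigma^{\nu-1}.
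\]
We apply Lemma \ref{off} with $u=s$, and then (\ref{blind}) and Lemma \ref{pert} for the set $I(s,\sigma)$. This gives
\[
|f_s(x)-f_{s+\ell}(x)|\le C(\Lambda+1)\big(\sigma^\gamma+|x|\ell\sigma^{\nu-1}\big).
\]
Insert this, with $\sigma=\sigma_j\ge\ell$, into the definition of $K_j$. Together with (\ref{Ksup}), we get
\[
|K(s)-K(s+\ell)|\le C(\Lambda+1)\big(\sigma_j^{\nu+\delta}+\ell\sigma_j^{\nu-1}\big).
\]
Choosing the largest $j$ with $\sigma_j\ge\ell^{1/(1+\delta)}$, we obtain
\begin{equation}\label{holder}
|K(s)-K(s+\ell)|\le C(\Lambda+1)\ell^{\nu+\delta'},\quad0<\ell\le1,\qquad\delta':=\frac{\delta(1-\nu)}{1+\delta}>0 .
\end{equation}

Next we use Marchaud's formula
\[
k_\mu=\frac{\nu}{\Gamma(1-\nu)}\int_0^\infty\big(k_\kappa-k_\kappa^\ell\big)\ell^{-1-\nu}d\ell .
\]
The integral converges in $L^1(e^{-zt}dt)$ for each $z>0$. Indeed, the norm of $k_\kappa-k^\ell_\kappa$ is bounded and is $O(\ell^{1\wedge(1+\kappa)})$, while $\nu<1\wedge(1+\kappa)$. The identity holds because both sides have Laplace transform $z^{-1-\mu}$. It follows that
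\[
D=\frac{\nu}{\Gamma(1-\nu)}\int_0^\infty\big(K(s)-K(s+\ell)\big)\ell^{-1-\nu}d\ell .
\]
Split the integral at $\ell_0\in(0,1]$. By (\ref{holder}) and (\ref{Ksup}), for every $j$,
\[
|D|\le C(\Lambda+1)\ell_0^{\delta'}+C\ell_0^{-\nu}\big(2^j+(\Lambda+1)\sigma_j^\delta\big).
\]
Taking first $\ell_0$ small and then $j$ large gives (\ref{goal}).
\end{proof}

\section{Weak Existence and Uniqueness: Singular Case}

We now drop Assumption \ref{reg} on $b$. Let $(\rho_n)$ be a standard sequence of mollifiers on $\Rd$, and put
\[
b^n(t,\cdot):=\rho_n*b(t,\cdot)\ \mbox{ if }a(t)\le n,\qquad b^n(t,\cdot):=0\ \mbox{ otherwise}.
\]
Each $b^n$ satisfies Assumption \ref{reg}, and it satisfies (\ref{major}) with the same $a$. For a.e.\ $t$, $b^n(t,\cdot)\to b(t,\cdot)$ in $L^1_{loc}(\Rd)$ and almost everywhere.

\subsection*{Proof of Theorem \ref{main}}
The last assertion follows from the first, since $\|g\|_{d/p}\le C\|g\|_{L^p}$ and $\|g\|_{d/p}\le C\|g\|_{L^\infty}$.

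``\textit{Uniqueness}'': Let $(w,X,L)$ be any weak solution, and let $V$ be as in Assumption \ref{reg}. Denote by $F_n$ and $U_n$ the functions $F^{[0,T]}$ and $U_0^{[0,T]}$ built from $(b^n,V)$. Put $\beta^n:=(b-b^n)(\cdot,X)$. By Proposition \ref{krylov} and Lemma \ref{uniform}, $\bfE\int_0^T|\beta^n_r|dr\to0$.

The process $X$ solves (\ref{det}) with $I=[0,T]$, drift $b^n$ and input $w+Z+k_\mu*\beta^n$. Hence $\exp(-\int_0^TV(t,X_t)dt)=F_n(w+Z+k_\mu*\beta^n)$. Lemma \ref{pert} and Theorem \ref{gradient} give
\[
\Big|\bfE\Big[\exp\Big(-\int_0^TV(t,X_t)dt\Big)\Big]-\bfE[U_n(w)]\Big|\le C\,\bfE\int_0^T|\beta^n_r|dr\longrightarrow0 ,
\]
with $C$ independent of $n$. So the first expectation is determined by the law of $w$.

The functions $y\mapsto\exp(-\int_0^TV(t,y_t)dt)$ are bounded and continuous on the Polish space $\CE$. They are closed under multiplication and separate points. They therefore determine probability measures on $\CE$, see \cite[Chap.~3, Theorem 4.5]{EK}, and the law of $X$ is unique. The same argument under $\bfP(\,\cdot\mid w\in B)$, for Borel sets $B$ of positive probability, determines the law of $(w,X)$. Finally, $Z=X-w-k_\mu*b(\cdot,X)$ is a Borel function of $(w,X)$, and by (\ref{fub}) so is $L|_{[0,T]}$.

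``\textit{Existence}'': Take $w$ and $L$ independent, with the augmented filtration that they generate. Let $X^n$ solve (\ref{det}) with $I=[0,T]$, drift $b^n$ and input $w+Z$. By Proposition \ref{krylov},
\[
\bfE|b^n(t,X^n_t)|\le Ca(t)t^{-H\lambda}.
\]
Thus Lemma \ref{uniform} applies to any sequence chosen among the $X^n$. In particular,
\begin{equation}\label{cauchy}
\epsilon_m:=\sup_{n\ge1,\ l\ge m}\bfE\int_0^T|b^l-b^m|(t,X^n_t)dt\longrightarrow0\quad\mbox{as }m\to\infty .
\end{equation}
Convolution with $k_\mu$ is a compact operator on $\CE$, by the Kolmogorov--Riesz criterion. So $(X^n)$ is tight in $\CE$. By Skorokhod's theorem, along a subsequence there are copies $(w^n,X^n,L^n)$ of $(w,X^n,L)$ that converge a.s.\ in $\CE\times\CE\times D([0,\infty);\Rd)$. Call the limit $(w,X,L)$.

If $g\ge0$ is Borel and lower semicontinuous in $x$, Fatou's lemma gives
\begin{equation}\label{fatou}
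\bfE\int_0^Tg(t,X_t)dt\le\sup_n\bfE\int_0^Tg(t,X^n_t)dt .
\end{equation}
Let $\mathcal{N}\subset[0,T]\times\Rd$ be a Lebesgue null set. Take decreasing open sets $O_j\supset\mathcal{N}$ whose measures tend to zero. Lemma \ref{uniform} and (\ref{fatou}) with $g=\bfi_{O_j}$ show that $(t,X_t)\notin\mathcal{N}$ almost everywhere. Consequently $b^l(t,X_t)\to b(t,X_t)$ almost everywhere. By (\ref{fatou}) with $g=|b^l-b^m|$ and Fatou's lemma in $l$,
\[
\bfE\int_0^T|b-b^m|(t,X_t)dt\le\epsilon_m .
\]
Since $b^m$ is bounded and Lipschitz in $x$, it follows that (\ref{int}) holds and that
\[
\limsup_{n\to\infty}\bfE\int_0^T|b^n(t,X^n_t)-b(t,X_t)|dt\le2\epsilon_m .
\]
By (\ref{cauchy}), the left-hand side is zero. We may therefore pass to the limit in the integrated equation, written with the help of (\ref{fub}). This gives
\[
\int_0^t\big(X-w-k_\mu*b(\cdot,X)\big)_rdr=(k_\kappa*L)(t),\quad t\le T .
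\]

For each $t$, the increments of $L^n$ after time $t$ are independent of the triple $(w^n,X^n\bfi_{[0,t]},L^n|_{[0,t]})$. As $L$ has no fixed discontinuities, the same is true in the limit. So $L$ is a L\'evy process for the augmented filtration generated by $w$, $L$ and $\int_0^\cdot X_rdr$. By (\ref{fub}), the progressively measurable version of $X$ is a weak solution. \qed

\subsection*{Proof of Corollary \ref{strong}}
We use the classical argument with the maximum of two solutions, cf.\ \cite[Chap.~IX, \S3]{RY}. Let $X$ and $X'$ be solutions with the same filtration and the same $w$ and $L$. Put $A_t:=\int_0^tb(r,X_r)dr$, and define $A'$ likewise. Then $X-X'=A-A'$. The function $A\vee A'$ is absolutely continuous, with derivative
\[
b(t,X_t)\bfi_{\{A_t>A'_t\}}+b(t,X'_t)\bfi_{\{A_t\le A'_t\}}=b(t,X_t\vee X'_t)\quad\mbox{a.e.}
\]
So $X\vee X'$ is a solution. By Theorem \ref{main} it has the same law as $X$ and $X'$, which forces $X=X\vee X'=X'$.

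For strong existence, take two subsequences of $(X^n)$ and carry out the existence proof for both at once. Every joint limit in law is a pair of solutions with a common filtration and the same $w$ and $L$, so it lies on the diagonal. By \cite[Lemma 1.1]{GK}, a tight sequence with this property converges in probability. The limit $X$ is adapted to the filtration of $w$ and $L$. The triple $(w,X,L)$ has the law of the weak solution, so it satisfies (\ref{sve}). \qed

\section{Counterexamples: Supercritical Case}

Both examples rest on the fact that the noise is negligible compared with $t^\theta$, $\theta<H$, at most small times. The first one is of Peano type. For examples of non-uniqueness and non-existence with fractional Brownian noise, see \cite{GG} and \cite{BG}.

\subsection*{Proof of Theorem \ref{sharp}}
Let $0<\theta<H$ and $B:=\{t\in(0,T]:|Z_t|>k_\theta(t)/6\}$. Choose $\alpha'\in(\alpha,2]$ with $\kappa+1/\alpha'>\theta$. By (\ref{ito}) and (\ref{bdg}), for small $t$,
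\[
\bfP(t\in B)\le Ct+Ct^{\alpha'(\kappa-\theta)+1}.
\]
Therefore, almost surely,
\begin{equation}\label{bad}
\int_B\frac{dt}{t}<\infty,\qquad\mbox{and hence}\qquad\frac1t\int_0^t\bfi_B(r)dr\to0\quad\mbox{as }t\downarrow0 .
\end{equation}
Let $\mathbf{e}$ be a unit vector in $\Rd$.

(i) Choose $\theta\in(\mu\vee0,H)$ so close to $H$ that $\theta-1-\mu+\theta d/p>-1/q$. Let $\eta\in C_c^\infty(\Rd)$ take values in $[0,1]$, with $\eta(x)=j$ whenever $|x-j\mathbf{e}|\le1/3$, for $j=0,1$. For $t>0$ put
\[
b(t,x):=k_{\theta-1-\mu}(t)\,\eta\big(x/k_\theta(t)\big)\mathbf{e}.
\]
Then $\|b(t,\cdot)\|_{L^p}=Ct^{\theta-1-\mu+\theta d/p}$, which belongs to $L^q([0,T])$. Condition (\ref{int}) holds along any path. The process $Z+y\mathbf{e}$ solves (\ref{sve}) if $y$ is an adapted fixed point of
\[
(\mathcal{T}y)(t):=\int_0^tk_\mu(t-r)k_{\theta-1-\mu}(r)\,\eta\Big(\frac{Z_r+y_r\mathbf{e}}{k_\theta(r)}\Big)dr .
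\]
Let $\Delta:=k_\mu*(k_{\theta-1-\mu}\bfi_B)$. By (\ref{bad}),
\[
t^{-\theta}\Delta(t)=\int_0^1k_\mu(1-r)k_{\theta-1-\mu}(r)\bfi_B(tr)dr\longrightarrow0\quad\mbox{as }t\downarrow0 .
\]
So there is a random $t_0>0$ such that $\Delta\le k_\theta/(6+2\|\nabla\eta\|)$ on $(0,t_0]$.

Fix $j\in\{0,1\}$, and suppose that $|y-jk_\theta|\le k_\theta/6$ on $(0,t_0]$. Then the factor $\eta$ in the integral equals $j$ for $r\in(0,t_0]\setminus B$. By (\ref{semigroup}), for two such functions $y,y'$ we have on $(0,t_0]$
\[
|\mathcal{T}y-jk_\theta|\le\Delta\le\frac{k_\theta}{6},\qquad\frac{|\mathcal{T}y-\mathcal{T}y'|}{k_\theta}\le\frac12\sup_{(0,t_0]}\frac{|y-y'|}{k_\theta}.
\]
The iterates $y^n:=\mathcal{T}^n(jk_\theta)$ are adapted, since their definition does not involve $t_0$. They converge geometrically on $(0,t_0]$. On $[t_0,T]$ the drift is uniformly Lipschitz in $x$. Hence, for a large random $\omega$, the numbers $d_n:=\int_{t_0}^Te^{-\omega t}|y^{n+1}_t-y^n_t|dt$ satisfy $d_n\le C2^{-n}+d_{n-1}/2$. Thus $y^n$ converges a.s.\ in $L^1([0,T])$, and the limit is an adapted fixed point.

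We obtain two strong solutions $X^0$ and $X^1$, with $|X^j_t/k_\theta(t)-j\mathbf{e}|\le1/3$ for a.e.\ $t\in(0,t_0]\setminus B$. By (\ref{bad}), this set of times has density one at the origin. No path has this property for both values of $j$, so the laws of $X^0$ and $X^1$ are mutually singular.

(ii) Choose $\theta\in(0,H)$ with $1/q+\theta d/p>1$, and for $t>0$ put
\[
b(t,x):=t^{-1}\bfi_{\{|x|\le k_\theta(t)\}}\mathbf{e}.
\]
Then $\|b(t,\cdot)\|_{L^p}=Ct^{\theta d/p-1}$ belongs to $L^q([0,T])$. Suppose that $X$ is a weak solution. Since $\mu\ge H>\theta$, we have for a.e.\ $t$
\[
|X_t-Z_t|\le k_\mu(t)\int_0^T|b(r,X_r)|dr=o(t^\theta)\quad\mbox{as }t\downarrow0 .
\]
Thus $|b(t,X_t)|=1/t$ for a.e.\ sufficiently small $t\notin B$. In view of (\ref{bad}), this contradicts (\ref{int}). \qed

\end{document}
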